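\documentclass{amsart}
\usepackage{amssymb}
\newcommand\C{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\renewcommand{\setminus}{\smallsetminus}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Lipschitz geometry and hyperplane sections]
{Lipschitz geometry does not determine the geometry of hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The outer Lipschitz geometry of a normal complex surface germ determines that of its generic hyperplane section. We show that this fails for hypersurfaces of high dimension, even with isolated singularities and even when the equivalence is ambient and preserves the defining functions. We construct arbitrarily many bilipschitz right equivalent polynomials with isolated critical points whose zero sets have generic hyperplane sections of pairwise different outer Lipschitz geometries. The construction places the cone over a rational scroll in a thin zone of a hypersurface of multiplicity three. If non-isolated singularities are allowed, the generic sections need not even be homeomorphic.
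\end{abstract}

\maketitle

\section{Introduction}

Two complex analytic germs have the same \emph{outer Lipschitz geometry} if some homeomorphism between them is bilipschitz for the distances induced by their ambient spaces. For hypersurfaces there is a much finer relation. Two function germs $f,g\colon(\C^n,0)\to(\C,0)$ are \emph{bilipschitz right equivalent} if $f=g\circ\Phi$ for a bilipschitz homeomorphism germ $\Phi$ of $(\C^n,0)$. This relation is fine enough to have continuous moduli \cite{HP}.

We study how much of this geometry passes to a generic hyperplane section. Neumann and Pichon proved that the outer Lipschitz geometry of a normal surface germ determines that of its generic section (\cite{NP}, see also \cite{Pi}). Giles Flores and Teissier \cite{GT} recorded the general question as open. In arbitrary codimension a negative answer follows from the cones of Birbrair, Fernandes, Sampaio and Verbitsky \cite{BFSV}, but their examples do not contain a pair of hypersurfaces. We settle the hypersurface case. Write $V(f)$ for the germ of $f^{-1}(0)$ at the origin.

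\begin{theorem}\label{th:main}
For every $\nu\ge2$ and every sufficiently large $n$ there are polynomials $f_1,\dots,f_\nu$ on $\C^n$, each with an isolated critical point of multiplicity $3$ at the origin, such that
\begin{enumerate}
\item[(i)] the germs $f_1,\dots,f_\nu$ are bilipschitz right equivalent;
\item[(ii)] the generic hyperplane sections of $V(f_1),\dots,V(f_\nu)$ have pairwise different outer Lipschitz geometries.
\end{enumerate}
\end{theorem}

The hypersurface case is the one relevant to the metric Zariski conjecture, which asserts that ambient bilipschitz equivalent hypersurfaces have the same multiplicity, and which Sampaio has proved for $n\le4$ \cite{S2}. If Lipschitz equivalence of hypersurfaces passed to generic sections, the conjecture would follow by cutting down to plane curves. Theorem \ref{th:main} rules out this induction. It does not decide the conjecture itself.

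For topological equivalence, the failure to pass to generic sections goes back to Brian\c con and Speder \cite{BS}. Their examples are normal surfaces, so by \cite{NP} they cannot serve in the Lipschitz category.

We now describe our polynomials. Fix $r\ge2$ and take variables
$$s=(s_1,\dots,s_r),\quad u=(u_1,u_2),\quad z=(z_0,\dots,z_{r+1}),\quad v=(v_0,\dots,v_r).$$
Put $y=(u,z,v)\in\C^{2r+5}$, regard $u$ and $v$ as columns, and set
$$x=\begin{pmatrix}z_0&\cdots&z_{r-1}&z_r\\ z_1+s_1&\cdots&z_r+s_r&z_{r+1}\end{pmatrix},\qquad
q(s,z,v)=\begin{pmatrix}q_1\\q_2\end{pmatrix}=xv,$$
$$P(s,y)=u^{T}xv=P_0(y)+u_2\sum_{j=1}^r s_jv_{j-1},\qquad P_0(y)=P(0,y).$$
The matrix $x$ is the familiar deformation of a Hankel matrix whose minors smooth the cone over a rational normal curve \cite{Pk}.

\begin{definition}[Hankel singularity]\label{def:hankel}
Let $Z\subset\C^N$ be the cone over a smooth projective variety. A \emph{presentation} of $Z$ is a map $a\colon\C^N\to\C^r$ given by quadratic forms, such that $a^{-1}(0)=Z$ and $\ker da(w)=T_wZ$ for all $w\in Z\setminus\{0\}$. Let $h(w)$ be a sextic form which has an isolated critical point and vanishes on $Z$, and let $k(y)$ be a general sextic form. The associated \emph{Hankel singularity} is
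$$f_a(w,y)=P(a(w),y)+h(w)+k(y).$$
\end{definition}

The condition on $k$ is stated in Lemma \ref{le:k} and depends only on $r$. We identify $Z$ with $Z\times\{0\}\subset V(f_a)$. The initial form $P_0$ of $f_a$ does not involve $Z$, but we will recover $Z$ from the outer geometry at a finer scale.

Substituting functions of further variables in a matrix form is an idea found in Fern\'andez de Bobadilla's counterexamples in topological equisingularity \cite{Bo}. Adding a general form of higher degree to isolate a singularity is the device of Iomdin \cite{Io} and Luengo \cite{Lu}. If we give up isolated singularities, the sections can be told apart by their topology alone:

\begin{theorem}\label{th:top}
For every $\nu\ge2$ and every sufficiently large $n$ there are reduced polynomials $g_1,\dots,g_\nu$ on $\C^n$ which are bilipschitz right equivalent at the origin, and such that the generic hyperplane sections of $V(g_1),\dots,V(g_\nu)$ are pairwise non-homeomorphic.
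\end{theorem}

These hypersurfaces have two irreducible components. We do not know whether Theorem \ref{th:top} can hold with isolated singularities.

\section{Proof of Theorem \ref{th:main}}

We deduce the theorem from a lemma and two propositions, whose proofs occupy Sections \ref{sec:sections} and \ref{sec:geometry}. Whenever two Hankel singularities are compared, they have the same $N$, $r$, $h$ and $k$.

\begin{definition}
Two cones $Z,Z'\subset h^{-1}(0)$ are \emph{$h$-equivalent} if there is a diffeomorphism $\varphi$ of the unit sphere $S\subset\C^N$ with $h\circ\varphi=h$ and $\varphi(Z\cap S)=Z'\cap S$.
\end{definition}

For $N\ge 2m$ consider the form
\begin{equation}\label{eq:h}
h(w)=\sum_{i=1}^m w_i^5w_{m+i}+\sum_{i=m+1}^Nw_i^6 .
\end{equation}
It vanishes on $\C^m\times\{0\}$. Its critical point is isolated, since it is a sum of reduced binary forms and sixth powers in separate variables.

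\begin{lemma}\label{le:isotopy}
Let $m\ge7$ and let $h$ be as in \eqref{eq:h}. Two cones in $\C^m\times\{0\}$ over smooth projective surfaces are $h$-equivalent if their links are diffeomorphic.
\end{lemma}

\begin{proposition}\label{pr:equiv}
Let $a,a'$ be presentations of $h$-equivalent cones $Z,Z'$, with values in orthogonal subspaces of $\C^r$.
\begin{enumerate}
\item[(i)] The map germs $q(a(w),z,v)$ and $q(a'(w),z,v)$ differ by a bilipschitz homeomorphism germ of the source.
\item[(ii)] The germs $f_a$ and $f_{a'}$ have isolated critical points and are bilipschitz right equivalent.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{pr:section}
Let $a,a'$ be presentations of $Z,Z'$, and let $H,H'$ be linear hyperplanes of $\C^N\times\C^{2r+5}$ which do not contain $\C^N\times\{0\}$. If $V(f_a)\cap H$ and $V(f_{a'})\cap H'$ have the same outer Lipschitz geometry, then the germs $(Z\cap H,0)$ and $(Z'\cap H',0)$ are homeomorphic.
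\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
We use cones over $\PP^1\times\PP^1$, as in \cite{BFSV}, and identify their links as sphere bundles, as in \cite{FJS}. Take $m=\max(7,2\nu+2)$, $N\ge2m$, and $h$ as in \eqref{eq:h}. For $1\le i\le\nu$, let
$$Z_i\subset\C^{2i+2}\subset\C^m\times\{0\}$$
be the cone over $\PP^1\times\PP^1$ embedded by $\mathcal O(1,i)$. This surface is a rational normal scroll of degree $2i$.

The link of $Z_i$ is the sphere bundle of $\mathcal O(-i)\oplus\mathcal O(-i)$ over $\PP^1$. The underlying real vector bundle has rank $4$ and vanishing second Stiefel--Whitney class, so it is trivial. All the links are therefore diffeomorphic to $S^2\times S^3$, and the $Z_i$ are $h$-equivalent by Lemma \ref{le:isotopy}.

The ideal of $Z_i$ is generated by quadrics and linear forms. Replacing each linear form by its products with all the coordinates gives a presentation $a^{(i)}\colon\C^N\to\C^{r_i}$. Choose $r\ge r_1+\dots+r_\nu$ and regard the $\C^{r_i}$ as mutually orthogonal coordinate subspaces of $\C^r$. Set $f_i=f_{a^{(i)}}$. These polynomials have multiplicity $3$. By Proposition \ref{pr:equiv} they have isolated critical points and satisfy (i). The number of variables is $N+2r+5$, which takes every large value as $r$ varies with $N=2m$ or $N=2m+1$.

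For generic $H$, the set $Z_i\cap H$ is the cone over a smooth rational curve of degree $2i$. Its link is the circle bundle of Euler number $-2i$ over $S^2$, so
\begin{equation}\label{eq:local}
H_2\bigl(Z_i\cap H,\,(Z_i\cap H)\setminus\{0\};\mathbb Z\bigr)\cong\mathbb Z/2i .
\end{equation}
Now (ii) follows from Proposition \ref{pr:section}.
\end{proof}

\begin{example}
For $\nu=2$ the two surfaces are the smooth quadric and a quartic scroll, placed in $\PP^{13}$. Each is cut out scheme-theoretically by $14$ general quadrics of its ideal. We can thus take $N=14$ and $r=28$, which gives two sextic polynomials in $75$ variables. We have not tried to minimize this number.
\end{example}

\section{The hyperplane sections of a Hankel singularity}\label{sec:sections}

Let $H$ be as in Proposition \ref{pr:section} and put $H_0=H\cap(\C^N\times\{0\})$. For a suitable linear map $\lambda$ we have
$$H=\{(w'+\lambda(y),y): w'\in H_0,\ y\in\C^{2r+5}\}.$$
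We use $(w',y)$ as coordinates on $H$, and write $F=f_a|_H$ and $X=F^{-1}(0)$.

In this section $t$ runs through a sequence of positive numbers tending to $0$, and $\varepsilon=t^{9/4}$. Suppose that $p_t\in X$ and $p_t/t\to e$. The rescaled set $X_t=(X-p_t)/\varepsilon$ is the zero set of
$$F_t(p)=F(p_t+\varepsilon p),$$
a polynomial of degree at most $6$ vanishing at $0$. Fix a norm on such polynomials. After passing to a subsequence, $F_t/\|F_t\|$ converges to a polynomial $Q\ne0$ with $Q(0)=0$.

The sets $X_t$ then converge to $Q^{-1}(0)$ in the following sense. Every accumulation point of a sequence of points of the $X_t$ lies in $Q^{-1}(0)$, and every point of $Q^{-1}(0)$ is the limit of such a sequence. The second assertion is Hurwitz's theorem, applied on a line through the point on which $Q$ does not vanish identically.

\begin{lemma}\label{le:limits}
\begin{enumerate}
\item[(i)] If $e\in Z\cap H$ and $p_t=te$, then $Q$ is a constant multiple of $P_0(y)$.
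\item[(ii)] If $e\notin Z$, then $\deg Q\le2$, whatever the choice of the points $p_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p=(w',y)$ stay bounded and put $w=te+\varepsilon(w'+\lambda(y))$. Since $a$ and $h$ vanish at $te$, we have $a(w)=O(t\varepsilon)$ and $h(w)=O(t^5\varepsilon)$. Hence
$$\varepsilon^{-3}F_t(p)=P_0(y)+O(t)+O(t^5\varepsilon^{-2})+O(\varepsilon^3),$$
and $t^5\varepsilon^{-2}=t^{1/2}$ tends to $0$.

(ii) Let $P_{yy}(s,y)$ be the Hessian matrix of $P$ in the variables $y$. It depends linearly on $(s,y)$. Its entries include all entries of $x$, which are the derivatives $\partial_{u_i}\partial_{v_j}P$, as well as
$$\partial_{u_1}\partial_{z_j}P=v_j\quad(0\le j\le r),\qquad
\partial_{z_0}\partial_{v_0}P=u_1,\qquad \partial_{z_{r+1}}\partial_{v_r}P=u_2.$$
So $|P_{yy}(s,y)|\ge c\,|(s,y)|$ for some $c>0$.

Write $p_t=(w_t,y_t)\in\C^N\times\C^{2r+5}$. As $e\notin Z$, either its $y$-component is nonzero or $a$ does not vanish on its $w$-component. In both cases $|(a(w_t),y_t)|\ge c't^2$ for small $t$, with $c'>0$. Differentiating $F$ in the coordinates $(w',y)$ gives
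$$F_{yy}(p_t)=P_{yy}(a(w_t),y_t)+O(t|y_t|)+O(t^4).$$
Here the first error comes from the dependence of $a(w'+\lambda(y))$ on $y$, and the second from $h$ and $k$. Thus the quadratic part of $F_t$ has norm at least $c''t^2\varepsilon^2$, with $c''>0$. The parts of higher degree have norm $O(\varepsilon^3)=o(t^2\varepsilon^2)$, so they disappear in the limit.
\end{proof}

\begin{lemma}\label{le:cubic}
The set $H_0\times P_0^{-1}(0)$ is not outer bilipschitz homeomorphic to the zero set of a polynomial of degree $1$ or $2$.
\end{lemma}

\begin{proof}
We use the Lipschitz regularity theorem (\cite{S1}, following \cite{BFLS}): a complex analytic set which near a point is outer bilipschitz homeomorphic to a Euclidean ball is smooth at that point. It implies that bilipschitz homeomorphisms preserve singular loci. The singular locus of the zero set of a polynomial of degree at most $2$ is empty or an affine subspace.

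View $u$ and $v$ as the polynomials $u_1+u_2\zeta$ and $\sum v_j\zeta^j$, and $z$ as a linear form on polynomials of degree at most $r+1$. Then $P_0=z(uv)$. At a critical point we have $uv=0$, so $u=0$ or $v=0$.

The part of the critical set where $v\ne0$ is given by $u=0$ and $z(v)=z(\zeta v)=0$. It is a manifold of dimension $2r+1$. The part where $u\ne0$ is given by $v=0$ and $z(\zeta^ju)=0$ for $0\le j\le r$. It is a manifold of dimension $3$. The rest lies in $\{u=v=0\}$, so the critical set has codimension at least $2$. Hence $P_0$ is reduced and its critical set is the singular locus of $P_0^{-1}(0)$.

Since $r\ge2$, the singular locus of $H_0\times P_0^{-1}(0)$ has nonempty open subsets which are manifolds of different dimensions. It is not homeomorphic to an affine space.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:section}]
We apply Sampaio's construction of tangent maps \cite{S1} at the two scales $t$ and $\varepsilon$. Let $\psi\colon(X,0)\to(X',0)$ be a bilipschitz homeomorphism between the two sections. Extend representatives of $\psi$ and $\psi^{-1}$, coordinate by coordinate, to Lipschitz maps $\Psi\colon H\to H'$ and $\Psi'\colon H'\to H$. By the Arzel\`a--Ascoli theorem there is a sequence $t\to0$ along which
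$$\Psi(tp)/t\to T(p),\qquad \Psi'(tp)/t\to T'(p)$$
locally uniformly. The maps $T$ and $T'$ are Lipschitz and fix the origin.

Let $e\in Z\cap H$. Then $p_t=te$ lies in $X$, and $p'_t=\psi(p_t)$ satisfies $p'_t/t\to T(e)$. From $\Psi'(p'_t)=p_t$ we get $T'(T(e))=e$.

We claim that $T(e)\in Z'$. Pass to a subsequence along which the rescalings of $X$ at $p_t$ and of $X'$ at $p'_t$ converge to $Q^{-1}(0)$ and $Q'^{-1}(0)$. The maps
$$p\mapsto\frac{\Psi(p_t+\varepsilon p)-p'_t}{\varepsilon},\qquad
p\mapsto\frac{\Psi'(p'_t+\varepsilon p)-p_t}{\varepsilon}$$
are uniformly Lipschitz and fix the origin, so we may assume that they converge locally uniformly too. On any bounded part of the rescaled sets they are inverse to each other for small $t$. Their limits therefore give a bilipschitz homeomorphism between $Q^{-1}(0)$ and $Q'^{-1}(0)$. By Lemmas \ref{le:limits}(i) and \ref{le:cubic} we have $\deg Q'>2$, and Lemma \ref{le:limits}(ii) proves the claim.

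Thus $T$ maps $Z\cap H$ into $Z'\cap H'$, with left inverse $T'$. The same argument applies with the roles exchanged, so $T$ is a homeomorphism between these cones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:top}]
Keep the presentations $a=a^{(i)}$ from the proof of Theorem \ref{th:main}, and set
$$g_i(w,z,v)=q_1(z,v)\,q_2(a(w),z,v).$$
The $g_i$ are bilipschitz right equivalent by Proposition \ref{pr:equiv}(i). Put $\tilde z_j=z_j+a_j(w)$ for $1\le j\le r$, and $\tilde z_{r+1}=z_{r+1}$. The two factors of $g_i$ are
$$\sum_{j=0}^r z_jv_j\qquad\text{and}\qquad\sum_{j=0}^r\tilde z_{j+1}v_j .$$
Their initial forms are distinct irreducible quadrics, so $g_i$ is reduced.

On a generic hyperplane $H$ we have coordinates $(w',z,v)$ as above. Since $a$ vanishes to order two, $(w',z_0,\tilde z,v)$ are also coordinates at $0$. So $V(g_i)\cap H$ has two irreducible components, each the product of a smooth germ with a nondegenerate quadric cone in $\C^{2r+2}$. The link of that cone has the rational homology of $S^{2r}\times S^{2r+1}$. Hence the two components fail to be topological manifolds exactly along
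$$\{z_0=\dots=z_r=0,\ v=0\}\quad\text{and}\quad\{\tilde z_1=\dots=\tilde z_{r+1}=0,\ v=0\}$$
respectively. These two subsets of $H$ meet in $Z_i\cap H$.

A homeomorphism of complex analytic germs takes irreducible components to irreducible components \cite[Lemma A.8]{GL}. So the topology of $V(g_i)\cap H$ determines that of $(Z_i\cap H,0)$, which determines $i$ by \eqref{eq:local}.
\end{proof}

\section{The Lipschitz geometry of a Hankel singularity}\label{sec:geometry}

\begin{proof}[Proof of Lemma \ref{le:isotopy}]
The two links are the images of two embeddings of one closed $5$-manifold in $S_0=S\cap(\C^m\times\{0\})$. This sphere has dimension $2m-1\ge13$, so the embeddings are homotopic. Homotopic embeddings of a closed $d$-manifold in a manifold of dimension at least $2d+2$ are smoothly isotopic \cite{W}. By the isotopy extension theorem, there is a time-dependent vector field on $S_0$ whose time-one map takes one link to the other.

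Extend this field smoothly to $S$. At a point of $S\cap h^{-1}(0)$ the differential of $h$ is onto $\C$ and vanishes on the radial vector. So $h|_S$ is a submersion on a neighborhood of $S_0$. On that neighborhood project the field orthogonally to $\ker d(h|_S)$. This leaves it unchanged on $S_0$, where $h$ vanishes identically. Finally, multiply it by a cut-off function supported in the neighborhood and equal to $1$ near $S_0$. The time-one map of the resulting field is the required $\varphi$.
\end{proof}

We will prove Proposition \ref{pr:equiv} by the usual method of integrating a Lipschitz vector field (see, e.g., \cite{FR}). The field is built from the symmetries of $P$. Note that $(s,z)\mapsto x$ is a linear isomorphism onto the space of all $2\times(r+1)$ matrices. Let $\mathfrak g$ be the span of the linear vector fields $(\delta u,\delta x,\delta v)$ of the following three types:
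$$\text{I: }(0,\,xB,\,-Bv),\qquad \text{II: }(0,\,c\,v^TE,\,0),\qquad \text{III: }(-D^Tu,\,Dx,\,0).$$
Here $B$ and $D$ are arbitrary square matrices, $E$ is skew-symmetric, and $c\in\C^2$ is a column. All these fields annihilate $P$, and those of types I and II annihilate $q$. We write $\xi=(\xi^s,\xi^y)$ for the components of $\xi\in\mathfrak g$ in the coordinates $(s,y)$. The component $\xi^s$ is a linear function of $(s,z,v)$.

\begin{lemma}\label{le:lift}
There are linear maps $L=L(s,z,v)\colon\C^r\to\C^{2r+5}$, with zero $u$-component, such that
\begin{equation}\label{eq:lift}
dq(\sigma,L\sigma)=0\quad\text{and}\quad dP(\sigma,L\sigma)=0\qquad\text{for all }\sigma\in\C^r.
\end{equation}
As a function of $(s,z,v)$, the map $L$ is smooth away from $0$, positively homogeneous of degree $0$, and zero at $0$.
\end{lemma}

\begin{proof}
Let $\mathfrak g_0$ be the span of the fields of types I and II. We claim that at a point $(x,v)\ne0$ the linear map $J\colon\mathfrak g_0\to\C^r$, $\xi\mapsto\xi^s(x,v)$, is onto. A nonzero linear form $\sum\alpha_js_j$ equals $\operatorname{tr}(\Lambda^Tx)$, where
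$$\Lambda=\begin{pmatrix}0&-\alpha_1&\cdots&-\alpha_{r-1}&-\alpha_r\\ \alpha_1&\alpha_2&\cdots&\alpha_r&0\end{pmatrix}$$
has rank $2$. If the form vanishes on the fields of type I, then $\Lambda^Tx=0$, so $x=0$. If it vanishes on those of type II, then $v^TE\Lambda^Tc=0$ for all $E$ and $c$. This says that $v\wedge\Lambda^Tc=0$ for all $c$, so $v=0$. The claim follows.

Fix a Hermitian product on $\mathfrak g_0$. Let $L\sigma$ be the $y$-component at $(x,v)$ of the field $J^*(JJ^*)^{-1}\sigma$, whose $s$-component there is $\sigma$. This has the stated properties away from $0$. At $(x,v)=0$ both $dq$ and $dP$ vanish, so \eqref{eq:lift} holds with $L=0$.
\end{proof}

Fix a basis $\{\xi_i\}$ of $\mathfrak g$ and put
$$\eta_i=\xi_i^y-L\xi_i^s,\qquad k_i=dk(\eta_i).$$
These are functions of $(s,y)$, positively homogeneous of degrees $1$ and $6$. They are continuous, because $L$ is bounded and $\xi_i^s$ vanishes where $(s,z,v)=0$. We write $P_y$ and $h_w$ for the vectors of partial derivatives of $P$ in $y$ and of $h$ in $w$. By \eqref{eq:lift},
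\begin{equation}\label{eq:vertical}
dP(0,\eta_i)=0 .
\end{equation}

\begin{lemma}\label{le:k}
For a general sextic form $k$, the vector $P_y$ and the functions $k_i$ have no common zero $(0,y)$ with $y\ne0$.
\end{lemma}

\begin{proof}
By \eqref{eq:lift}, a zero of $P_y$ is a critical point of $P$. The nonzero critical points of $P$ form five locally closed cones $O$. One is $\{u=0,\ v\ne0,\ xv=0\}$. The other four are the subsets of $\{v=0,\ u^Tx=0\}$ on which $u=0$ and $x$ has rank $1$ or $2$, or $u\ne0$ and $x$ has rank $0$ or $1$.

Every tangent vector to such an $O$ is the value of a field in $\mathfrak g$. The last four cones are orbits of $GL_{r+1}\times GL_2$, which acts through the fields of types I and III. On the first cone, type I realizes any $\delta v$, and type II realizes any $\delta x$ with $\delta x\,v=0$.

Partition the sets $O\cap\{s=0\}$ into finitely many smooth locally closed cones $\Sigma$. By Bertini's theorem, a general hypersurface $\{k=0\}$ is transverse to all of them. By Euler's relation, $k|_\Sigma$ then has no critical point at all. Given $(0,y)\in\Sigma$, choose a tangent vector $(0,\eta)$ to $\Sigma$ with $dk(\eta)\ne0$. It is the value of some $\xi\in\mathfrak g$. Since $\xi^s$ vanishes at this point, $\eta$ is a linear combination of the $\eta_i(0,y)$. So some $k_i(0,y)$ is nonzero.
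\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:equiv}]
Extend the $h$-equivalence $\varphi$ to $\C^N$ by positive homogeneity. The extension is bilipschitz and preserves $h$. The map $b=a'\circ\varphi$ is smooth away from $0$ and positively homogeneous of degree $2$. So it is $C^1$ with Lipschitz differential.

On $S$, both $|a|$ and $|b|$ are comparable to the distance to $Z\cap S$, by the definition of a presentation. Hence $|a|$ and $|b|$ are comparable on $\C^N$. For $\tau\in[0,1]$ set
$$a_\tau=(1-\tau)a+\tau b,\qquad G_\tau(w,y)=P(a_\tau(w),y)+h(w)+k(y).$$
Then $G_0=f_a$ and $G_1=f_{a'}\circ(\varphi\times\mathrm{id})$. By orthogonality, $|a_\tau|^2=(1-\tau)^2|a|^2+\tau^2|b|^2$. Therefore
\begin{equation}\label{eq:speed}
|b-a|\le K|a_\tau| .
\end{equation}
Here and below, $K$ denotes various constants independent of $\tau$.

We work on a small punctured ball around the origin, with points $p=(w,y)$. The maps $L$, $\eta_i$, $k_i$ and $P_y$ are evaluated at $s=a_\tau(w)$. Put
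$$R=|p|,\qquad \gamma=(a_\tau(w),z,v),\qquad \rho=|\gamma|\le KR .$$
Call a function $\mu$ \emph{tame} if
$$|\mu|\le K\quad\text{and}\quad\rho(p)\,|\mu(p)-\mu(p')|\le K|p-p'|\quad\text{for all }p,p' .$$
Tame functions form an algebra containing the Lipschitz functions. If $\mu$ is tame and bounded away from $0$, then $1/\mu$ is tame.

If $\beta$ is Lipschitz and $|\beta|\le KR$, then $\beta/R$ is tame. Indeed, with primes denoting values at $p'$,
$$R\,\Bigl|\frac{\beta}{R}-\frac{\beta'}{R'}\Bigr|\le|\beta-\beta'|+\frac{|\beta'|}{R'}\,|R-R'| .$$
The entries of $L$ are tame as well, because $|\gamma|\,|L(\gamma)-L(\gamma')|\le K|\gamma-\gamma'|$. This is clear if $\gamma$ or $\gamma'$ is zero. Otherwise it follows from the smoothness of $L$ on the unit sphere and the inequality $|\gamma|\,\bigl|\gamma/|\gamma|-\gamma'/|\gamma'|\bigr|\le2|\gamma-\gamma'|$.

If $M$ is a real matrix with tame entries, then $M(b-a)$ is Lipschitz, uniformly in $\tau$. To see this, put $\sigma=b-a$, which is Lipschitz and satisfies $|\sigma|\le K\rho$ by \eqref{eq:speed}. Then
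\begin{equation}\label{eq:lip}
|M\sigma-M'\sigma'|\le|M-M'|\,|\sigma|+|M'|\,|\sigma-\sigma'|\le K|p-p'| .
\end{equation}
The matrices $M$ used below are continuous in $(\tau,p)$ where $\rho>0$. Since $|M\sigma|\le K\rho$, the field $M\sigma$ is then continuous in $(\tau,p)$ everywhere, and it extends by zero to the origin. By Gronwall's inequality its time-one map is a bilipschitz homeomorphism germ fixing $0$.

Apply this first to the field $(0,L(b-a))$ on the space of the variables $(w,z,v)$. By \eqref{eq:lift}, the map $q(a_\tau(w),z,v)$ is constant along its trajectories. This proves (i).

The same field preserves $P(a_\tau(w),y)$ and $h(w)$, but not $k(y)$. To prove (ii) we correct it. For $c\in\C$ put $e=c\,\overline{h_w}/R^5\in\C^N$ and
$$W(c)=\Bigl(e,\ \ L\,da_\tau(e)+\frac{c}{R^7}\sum_i\overline{k_i}\,\eta_i+cR\,\overline{P_y}\Bigr).$$
The map $W$ is real-linear. Define the real-linear map $A\colon\C\to\C$ by $A(c)=R^{-5}dG_\tau(W(c))$. From \eqref{eq:lift} and \eqref{eq:vertical} we obtain
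$$A(c)=\Theta\,c+R^{-5}\,dk\bigl(L\,da_\tau(e)+cR\,\overline{P_y}\bigr),$$
where
$$\Theta=\frac{|h_w|^2}{R^{10}}+\sum_i\frac{|k_i|^2}{R^{12}}+\frac{|P_y|^2}{R^4}.$$
The second term of $A(c)$ is $O(R|c|)$, since $dk=O(R^5)$, $da_\tau=O(R)$ and $P_y=O(R^2)$.

By homogeneity, $\Theta$ is the value at $(w,a_\tau(w),y)/R$ of the continuous function
$$(w,s,y)\mapsto|h_w|^2+\sum_i|k_i|^2+|P_y|^2 .$$
This function is positive on the compact set $\{s=0,\ |(w,y)|=1\}$. For $w\ne0$ this holds because $h$ has an isolated critical point, and for $w=0$ it is Lemma \ref{le:k}. Since $a_\tau(w)/R=O(R)$, the function $\Theta$ is bounded away from $0$ on a small enough ball. After shrinking the ball again, $A$ is invertible with determinant bounded away from $0$. In particular $dG_0\ne0$ on the punctured ball. So $f_a$ has an isolated critical point, and by symmetry so has $f_{a'}$.

The entries of $W$, $A$ and $R^{-5}dk$ are polynomials in $R$, the real coordinates of $(w,a_\tau(w),y)/R$, and the real entries of $L$ and $da_\tau$. They are therefore tame, and by Cramer's rule so are the entries of $A^{-1}$. Hence
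$$M\sigma=(0,L\sigma)-W\Bigl(A^{-1}\bigl(R^{-5}dk(L\sigma)\bigr)\Bigr)$$
defines a real matrix $M$ with tame entries. For $\sigma=b-a$ we find
$$\frac{\partial G_\tau}{\partial\tau}+dG_\tau(M\sigma)=dP(\sigma,L\sigma)+dk(L\sigma)-dk(L\sigma)=0 .$$
Since $G$ is $C^1$ in $(\tau,p)$, it is constant along the trajectories of $M(b-a)$. By \eqref{eq:lip} the time-one map $\Phi$ of this field is bilipschitz, and
$$f_a=G_0=G_1\circ\Phi=f_{a'}\circ(\varphi\times\mathrm{id})\circ\Phi .$$
This proves (ii).
\end{proof}

\end{document}
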